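\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{prop}{Proposition}
\newtheorem{obs}[prop]{Observation}
\newtheorem{exm}[prop]{Example}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}

\title{Altruism in Linear Congestion Games:\\ A Proof without Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  This paper revisits atomic congestion games in which every agent
  weighs her own delay against the social cost according to a personal
  level of altruism. Hoefer and Skopalik proved that with linear delay
  functions these games have pure Nash equilibria and admit no
  infinite sequence of improvement steps. Their proof and a later one
  by Bil\`o write down a potential function and verify it by
  calculation. We give a simpler proof that needs no such function.
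  Along any cycle of states, the moves of an agent have the same net
  effect on her own delay as on the total delay of the others. A cycle
  of improvement steps would therefore lower the social cost, which is
  impossible.

  The argument covers delays with constant offsets directly. It also
  applies to spiteful agents, including a boundary case in which a
  weighted potential need not exist.
\end{abstract}

\section{Introduction}
Congestion games are a basic model of resource sharing in algorithmic
game theory. Agents choose sets of resources, such as paths in a
network, and the delay of a resource depends on how many agents use
it. When all agents are \emph{selfish}, a theorem of
Rosenthal~\cite{Rosenthal73} ensures that unilateral improvements lead
to a pure Nash equilibrium. People in experiments, however, often show
concern for one another~\cite{Ledyard95}, so it matters whether this
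guarantee survives \emph{altruism}.

We work in the model of Hoefer and Skopalik~\cite{HS08}, an atomic
counterpart of the routing model of Chen and Kempe~\cite{Chen08}. Agent
$i$ puts weight $\beta_i \in [0,1]$ on the social cost and weight
$1-\beta_i$ on her own delay. Hoefer and Skopalik showed that agents
with different $\beta_i$ can destroy all pure equilibria, and that
their existence is {\sf NP}-hard to decide already for quadratic
delays. Their main positive result, and the subject of this paper, is
that with \emph{linear} delays both existence and convergence hold for
all strategy spaces and all altruism levels. The inefficiency of the
resulting equilibria was later studied by Caragiannis et
al.~\cite{Caragiannis10} and Chen et al.~\cite{Chen11}.

All proofs of this theorem that we know use a potential function. The
original one~\cite{HS08} removes constant offsets by a transformation
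of the game. It then adds Rosenthal's potential, the social cost, and
correction terms with coefficients $(1-2\beta_i)/(1+\beta_i)$, and
checks that the sum is a weighted potential. The journal
version~\cite{HS13}, according to its abstract, carries this
construction over to a wider class of potential games. The most direct
proof we know is due to Bil\`o~\cite[Section~5]{Bilo13}. He uses the
normalization of costs from~\cite{Caragiannis10}, computes the effect
of a move on the mover's cost, and matches it with the effect on a
quadratic function with agent-specific terms. After this
normalization one could also appeal to the potential for games with
player-specific constants~\cite{Mavronicolas07}.

After fixing notation in Section~\ref{sect:model}, we prove the theorem
in Section~\ref{sect:general} by counting along a cycle. An agent who
joins a resource is delayed by its other users exactly as much as she
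delays them. In addition she bears a fixed amount, which she gets back
when she leaves. Over a cycle these fixed amounts cancel, so an agent
can gain from her moves only if society gains from them too. There is
no auxiliary function to find or verify, no quadratic expression to
expand, and no rescaling or transformation of the game. The altruism
level enters only through the sign of $1+\beta_i$.

Both ingredients have a history. Summing cost changes along closed
paths is the method by which Monderer and Shapley~\cite{Monderer96}
characterize potential games. The symmetry of mutual delays on a linear
resource underlies the potential of Fotakis et al.~\cite{Fotakis05} for
weighted games, and it is implicit in the calculations
of~\cite{HS08,Bilo13}. Our contribution is to take the sum \emph{for
each agent separately} and compare it with the social cost, which makes
the potential unnecessary. For readers who need the known potential, we
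derive it afterwards from the same count.

\section{Model and Initial Results}
\label{sect:model}
A \emph{congestion game with altruists} has a finite set $N$ of agents
and a finite set $E$ of resources. In a \emph{state} $S$, each agent $i$
plays a strategy $S_i$ from a nonempty family
$\mathcal{S}_i \subseteq 2^E$. If $n_e$ agents use resource $e$, each of
them incurs the delay $d_e(n_e)$ on it. We write
\[
  d_i(S) = \sum_{e \in S_i} d_e(n_e)
  \qquad\text{and}\qquad
  d_{-i}(S) = \sum_{j \ne i} d_j(S)
\]
for the delay of agent $i$ and the total delay of the others. The
\emph{social cost} is $c(S) = \sum_{j \in N} d_j(S)$. Agent $i$ has an
\emph{altruism level} $\beta_i \in [0,1]$ and minimizes her
\emph{individual cost} $c_i = \beta_i c + (1-\beta_i) d_i$. In our
notation,
\begin{equation}
  \label{eqn:costs}
  c = d_i + d_{-i}
  \qquad\text{and}\qquad
  c_i = d_i + \beta_i\, d_{-i}.
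\end{equation}
As in~\cite{HS08}, a delay function is called \emph{linear} if it has
the form $d_e(k) = a_e k + b_e$.

A \emph{step} of agent $i$ changes her strategy and no other. It is an
\emph{improvement step} if it strictly lowers $c_i$. A state that admits
no improvement step is a (pure) \emph{Nash equilibrium}. Sequential
better-response dynamics \emph{converges} if every sequence of
improvement steps is finite. A function $\Psi$ on the states is a
\emph{weighted potential} if there are constants $w_i > 0$ such that
$\Delta c_i = w_i \Delta \Psi$ in every step of agent $i$. Here $\Delta$
denotes the value after the step minus the value before it.

Some restriction on the delays is necessary. The following fact is due
to Hoefer and Skopalik, and we include a small instance for
illustration only.

\begin{obs}[\cite{HS08}]
  With quadratic delay functions, a congestion game with altruists can
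  fail to have a Nash equilibrium.
\end{obs}

\begin{exm} \rm
  Let $d_e(k) = 4k^2+7$, $d_f(k) = 22k$, and $d_g(k) = 103k$. Agent 1
  has $\beta_1 = 0$ and plays $\{e\}$ or $\{f\}$. Agent 2 has
  $\beta_2 = 1$ and plays $\{e,f\}$ or $\{g\}$. Agent 3 has only the
  strategy $\{e\}$. The pairs $(c_1,c_2)$ are
  \[
    \begin{array}{c|cc}
            & \{e,f\}  & \{g\} \\ \hline
      \{e\} & (43,151) & (23,149) \\
      \{f\} & (44,134) & (22,136)
    \end{array}
  \]
  Agent 2 can improve in the two diagonal states, and agent 1 in the
  other two.
\end{exm}

\section{General Games with Linear Delays}
\label{sect:general}
We now prove the theorem of Hoefer and Skopalik. Strategy spaces and
altruism levels are arbitrary, and the coefficients $a_e$ and $b_e$ may
be any real numbers.

\begin{thm}[\cite{HS08}]
  \label{thm:main}
  Let $G$ be a congestion game with altruists whose delay functions are
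  all linear. Then every sequence of improvement steps in $G$ is
  finite. In particular, $G$ has a Nash equilibrium.
\end{thm}

\begin{proof}
  There are finitely many states, so an infinite sequence of improvement
  steps contains a cycle. Fix such a cycle and an agent $i$ who moves in
  it. Let $x_i$ and $y_i$ be the total changes of $d_i$ and $d_{-i}$,
  respectively, summed over \emph{her own} steps in the cycle.

  We compute $x_i - y_i$ one resource at a time. When $i$ joins a
  resource $e$ that has $k$ other users, this adds $a_e k + d_e(1)$ to
  her delay and $a_e k$ to the total delay of the others. Thus joining
  $e$ contributes $d_e(1)$ to $x_i - y_i$, whatever $k$ is, and likewise
  leaving $e$ contributes $-d_e(1)$. In a cycle she joins and leaves $e$
  equally often. Hence $x_i = y_i$.

  Her steps lower $c_i$, so (\ref{eqn:costs}) gives
  $0 > x_i + \beta_i y_i = (1+\beta_i)\,x_i$, and therefore $x_i < 0$.
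  Taken together, her steps then change the social cost by
  $x_i + y_i = 2x_i < 0$. This is true of every agent who moves, so the
  cycle ends at a lower social cost than it starts, a contradiction.
\end{proof}

The proof uses nothing about the individual cost except that the
coefficients of $d_i$ and $d_{-i}$ have a nonnegative sum. Indeed, if
$c_i = p_i d_i + q_i d_{-i}$ with $p_i + q_i \ge 0$, the inequality in
the last paragraph reads $0 > (p_i+q_i)\,x_i$, and this still forces
$x_i < 0$.

\begin{cor}
  \label{cor:spite}
  Theorem~\ref{thm:main} remains true if each agent $i$ minimizes
  $p_i d_i + q_i d_{-i}$ for real numbers $p_i,q_i$ with
  $p_i + q_i \ge 0$. In particular, it holds for all levels
  $\beta_i \ge -1$.
\end{cor}

This includes the model of~\cite{Caragiannis10,Bilo13}, in which
$p_i, q_i \ge 0$ and $p_i + q_i = 1$. It also includes agents who are
\emph{spiteful} in the sense of~\cite{Chen08}, with
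$-1 \le \beta_i < 0$. Bil\`o's calculation extends by scaling to all
$p_i + q_i > 0$. The next example shows that on the boundary a weighted
potential need not exist, and that beyond it the theorem fails.

\begin{exm} \rm
  Two agents each choose one of two resources with delay $d_e(k) = k$,
  and $\beta_1 = 0$. Both have delay 2 if they share a resource and
  delay 1 otherwise, so $c_2 = (1+\beta_2)\,c_1$. Start with both on the
  same resource, let agent 1 move away, let agent 2 follow, and repeat
  these two steps. This is a cycle through all four states. If
  $\beta_2 < -1$, all its steps are improvements, so there is no Nash
  equilibrium. If $\beta_2 = -1$, a weighted potential would fall in the
  steps of agent 1 and stay constant in those of agent 2, which cannot
  happen in a cycle.
\end{exm}

For $\beta_i > -1$ a potential is useful for other purposes, such as
bounding the price of stability~\cite{Bilo13}. We obtain it by applying
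our count to a single step. Let $\ell(S_i) = \sum_{e \in S_i} d_e(1)$ be
the delay that agent $i$ would have if she were alone.

\begin{cor}[\cite{HS08,Bilo13}]
  If all delay functions are linear and all $\beta_i > -1$, then
  \[
    \Psi(S) = c(S) + \sum_{j \in N} \frac{1-\beta_j}{1+\beta_j}\,\ell(S_j)
  \]
  is a weighted potential with weights $w_i = (1+\beta_i)/2$.
\end{cor}

\begin{proof}
  In a step of agent $i$, each resource $e$ she joins adds $d_e(1)$ to
  $d_i - d_{-i}$, and each resource $e$ she leaves subtracts $d_e(1)$.
  Hence $\Delta (d_i - d_{-i}) = \Delta \ell(S_i)$, and by
  (\ref{eqn:costs})
  \[
    \Delta c_i
    = \frac{1+\beta_i}{2}\,\Delta (d_i + d_{-i})
      + \frac{1-\beta_i}{2}\,\Delta (d_i - d_{-i})
    = \frac{1+\beta_i}{2}\,\Delta \Psi. \qedhere
  \]
\end{proof}

Up to scaling this is the known function. The potential in~\cite{HS08},
defined there for $b_e = 0$, equals $\frac32 \Psi$. The one
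in~\cite{Bilo13}, with its parameters set to
$v_i = \beta_i/(1+\beta_i)$, equals $\frac12 \Psi$.

\section{Conclusions}
We have shown that existence and convergence for altruists in linear
congestion games follow from one fact: over a cycle, an agent's moves
affect the others exactly as much as they affect her. It then does not
matter how she weighs the two effects, as long as the weights have a
nonnegative sum. The argument gives no useful bound on the number of
steps. In particular, it does not address the question raised
in~\cite{HS08} of whether the dynamics converges in polynomial time for
matroid strategy spaces.

\end{document}
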